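\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}

\begin{document}

\title{A direct proof of the R\'enyi entropy power inequality of order $(0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the entropy power inequality of Marsiglietti and Melbourne for log-concave random vectors and R\'enyi orders in $(0,1)$, with the same exponent. A change of variables by averages of Knothe maps replaces both the sharp reverse Young inequality and the comparison of R\'enyi entropies of different orders. The exponent then comes from Chebyshev's sum inequality.
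\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\R^n$ with density $f$. For $r>0$, $r\neq 1$, its R\'enyi entropy and R\'enyi entropy power of order $r$ are
\[
h_r(X)=\frac1{1-r}\log\int_{\R^n}f^r,
\qquad
N_r(X)=e^{\frac2n h_r(X)}=\left(\int_{\R^n}f^r\right)^{\frac{2}{n(1-r)}}.
\]
The orders $r=1$ and $r=0$ are defined as limits. For independent $X$ and $Y$, the entropy power inequality (EPI) of Shannon and Stam reads $N_1(X+Y)\geq N_1(X)+N_1(Y)$, and the Brunn--Minkowski inequality says the same of $N_0^{1/2}$. Dembo, Cover, and Thomas \cite{DCT} deduced both from the sharp forms of Young's inequality.

For $r>1$, Bobkov and Chistyakov \cite{BC} obtained an EPI up to a multiplicative constant, which Ram and Sason \cite{RS} improved. Bobkov and Marsiglietti \cite{BM} found that a power of $N_r$ is super-additive, and Li \cite{Li} lowered that power. For $r<1$, Marsiglietti and Melbourne proved the following.

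\begin{theorem}[{\cite[Theorem 1]{MM}}]\label{main}
If $0<r<1$ and $X,Y$ are independent log-concave random vectors in $\R^n$, then
\begin{equation}\label{eq:main}
N_r(X+Y)^\alpha\geq N_r(X)^\alpha+N_r(Y)^\alpha,
\qquad
\alpha=\frac{(1-r)\log2}{(1+r)\log(1+r)+r\log\frac1{4r}}.
\end{equation}
\end{theorem}

A recent preprint of Wu and Li \cite{WL} shows that no smaller exponent works in all dimensions. An extension to $s$-concave densities appears in \cite{LMM}.

The proof in \cite{MM} has three parts. The sharp reverse Young inequality of Brascamp and Lieb \cite{BL} bounds $N_r(X+Y)$ below in terms of $N_p(X)$ and $N_q(Y)$, for two auxiliary orders $p,q>r$. A theorem of Fradelizi, Madiman, and Wang \cite{FMW} leads back to the order $r$. Finally, a ratio is maximized over the admissible $p,q$ by a monotonicity argument involving second derivatives. The simplest treatment we know is Rioul's \cite{Rio18,Rio19}. It keeps these three parts, proves the first two by separate transport arguments, and refers to \cite{Li,MM} for the third.

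Our purpose is to prove Theorem \ref{main} without passing through these results. The starting point is Barthe's proof of the sharp Young inequalities \cite{Bar}, which combines transport from a Gaussian, a rotation, and H\"older's inequality, and which Rioul carried out in $\R^n$ with Knothe maps. We observe that this scheme does not need its maps to transport one given density onto another. A pointwise lower bound on their Jacobians is enough. For a log-concave $f$, the right bound is satisfied by a weighted average of the Knothe maps onto $f$ and $f^r/\int f^r$ (Lemma \ref{average}). A single integration then gives an inequality in which only the order $r$ occurs. Our second observation is that the remaining numerical inequality is a case of Chebyshev's sum inequality, so that nothing has to be maximized.

Beyond the definition of log-concavity, the only inequalities used are those of H\"older and Chebyshev and the weighted arithmetic-geometric mean (AM--GM) inequality. No smoothing or approximation is needed. Section \ref{sec:prelim} recalls two classical facts, Section \ref{sec:proof} contains the proof, and the appendix includes the construction of the Knothe map.

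\section{Preliminaries}\label{sec:prelim}

For $t>0$, let $\gamma_t(x)=t^{-n/2}e^{-\pi|x|^2/t}$. This is a probability density on $\R^n$, and
\begin{equation}\label{eq:gauss}
\gamma_t(x)^t=t^{-nt/2}e^{-\pi|x|^2}.
\end{equation}

\begin{definition}
A probability density $f$ on $\R^n$, or a random vector with this density, is log-concave if $f(\lambda x+(1-\lambda)y)\geq f(x)^\lambda f(y)^{1-\lambda}$ whenever $x,y\in\R^n$ and $0<\lambda<1$.
\end{definition}

We always redefine such an $f$ to be zero on the boundary of the convex set $\{f>0\}$. This changes $f$ on a null set and preserves log-concavity. The set $\{f>0\}$ is then open, and $f$ is continuous on it. It is elementary that $f(x)\leq c_1e^{-c_2|x|}$ for some $c_1,c_2>0$ (see \cite[Chapter 2]{BGVV}). In particular $0<\int f^r<\infty$, and $f^r/\int f^r$ is again a log-concave density.

Call a Borel map $S=(S_1,\dots,S_n)\colon\R^n\to\R^n$ \emph{triangular} if each $S_i$ depends only on $x_1,\dots,x_i$ and is a $C^1$ function of $x_i$ with $\partial_iS_i>0$. We write $J_S=\prod_{i=1}^n\partial_iS_i$. Linear combinations of triangular maps with positive coefficients are triangular. The next lemma records the substitution rule and the construction of Knothe and Rosenblatt \cite{Kno,Ros}. It is proved in the appendix.

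\begin{lemma}\label{knothe}
{\rm(i)} If $S$ is triangular and $\varphi\colon\R^n\to[0,\infty]$ is Borel, then $\int\varphi(S)J_S\leq\int\varphi$.

{\rm(ii)} For every log-concave density $f$ and every $t>0$, there is a triangular map $K$ such that $f(K)J_K=\gamma_t$ everywhere.
\end{lemma}

We will also use the binary entropy $H(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$ and the function
\begin{equation}\label{eq:C}
C(t)=1-\frac{H\left(\frac{1+t}2\right)}{\log2}
=\frac{(1+t)\log(1+t)+(1-t)\log(1-t)}{2\log2},
\qquad -1\leq t\leq1.
\end{equation}

\begin{lemma}\label{cheb}
For $s,t\in[-1,1]$, we have $C(t)\leq t^2$ and $C(st)\geq C(s)C(t)$.
\end{lemma}

\begin{proof}
Expanding the logarithms gives $C(t)=\sum_{k\geq1}p_kt^{2k}$, where $p_k=\frac1{2k(2k-1)\log2}>0$ and $\sum_kp_k=1$. The first claim follows. The second is Chebyshev's sum inequality:
\[
C(st)-C(s)C(t)=\sum_{j<k}p_jp_k\,(s^{2j}-s^{2k})(t^{2j}-t^{2k})\geq0.\qedhere
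\]
\end{proof}

Lemma \ref{cheb} is known in coding theory, where $C(t)$ is the capacity of a binary symmetric channel. It says that the erasure channel of the same capacity is more capable (see \cite{EOS}), and it also follows from Mrs.~Gerber's lemma \cite{WZ}. The power series is a standard tool in that subject (see \cite{Boc}).

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $r,\lambda\in(0,1)$, and put
\[
\mu=1-\lambda,\qquad u=\lambda+r\mu,\qquad v=\mu+r\lambda.
\]
We begin by constructing the change of variables.

\begin{lemma}\label{average}
For every log-concave density $f$, there is a triangular map $S$ such that for all $x\in\R^n$,
\begin{equation}\label{eq:S}
f(S(x))^rJ_S(x)^u\geq\left(u^{u/2}r^{-r\mu}\right)^n\left(\int f^r\right)^\lambda e^{-\pi|x|^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{knothe}(ii), there are triangular maps $K,L$ with $f(K)^rJ_K=\gamma_u\int f^r$ and $f(L)J_L=\gamma_u$. Set $S=\lambda K+\mu L$. For $a,b>0$, the AM--GM inequality gives
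\[
(\lambda a+\mu b)^u=u^u\left(\frac\lambda u\,a+\frac{r\mu}u\,\frac br\right)^u\geq u^ur^{-r\mu}a^\lambda b^{r\mu}.
\]
Apply this to $a=\partial_iK_i$ and $b=\partial_iL_i$ for each $i$. Since $f(S)\geq f(K)^\lambda f(L)^\mu$, we obtain
\[
f(S)^rJ_S^u
\geq\left(u^ur^{-r\mu}\right)^n\big(f(K)^rJ_K\big)^\lambda\big(f(L)J_L\big)^{r\mu}
=\left(u^ur^{-r\mu}\right)^n\left(\int f^r\right)^\lambda\gamma_u^u.
\]
By \eqref{eq:gauss}, this is \eqref{eq:S}.
\end{proof}

Next comes a multiplicative form of the EPI, which is \cite[Theorem 9]{MM} in different parameters. We bound $\int(f*g)^r$ from below in two ways, and then take the geometric mean in which $f*g$ cancels.

\begin{theorem}\label{mult}
For independent log-concave random vectors $X,Y$ in $\R^n$,
\begin{equation}\label{eq:mult}
N_r(X+Y)\geq e^{H(\lambda)}\left(\frac{u^uv^v}{r^r}\right)^{\frac1{1-r}}N_r(X)^\lambda N_r(Y)^\mu.
\end{equation}
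\end{theorem}

\begin{proof}
Let $f,g$ be the densities of $X,Y$, and write $F=f*g$ and $I=\int F^r$. Take $S=S(x)$ from Lemma \ref{average}. Let $T=T(y)$ be the map that the lemma gives for $g$ when $\lambda$ and $\mu$ are exchanged, so that $u$ becomes $v$. Then $f(S)g(T)>0$ everywhere. As $\{f>0\}$ and $\{g>0\}$ are open and $f$ is bounded, it follows that $0<F(S+T)<\infty$.

First, Lemma \ref{knothe}(i), applied in each variable, gives
\begin{equation}\label{eq:first}
I=\iint_{f(\xi)g(\eta)>0}F(\xi+\eta)^{r-1}f(\xi)g(\eta)\,d\xi\,d\eta
\geq\iint F(S+T)^{r-1}f(S)g(T)J_SJ_T\,dx\,dy.
\end{equation}

Second, make the orthogonal substitution
\[
x=\sqrt\lambda\,z+\sqrt\mu\,w,\qquad y=\sqrt\mu\,z-\sqrt\lambda\,w.
\]
For fixed $w$, the map $z\mapsto S(x)+T(y)$ is triangular. By the AM--GM inequality with weights $\lambda,\mu$, its Jacobian satisfies
\[
\prod_{i=1}^n\left(\sqrt\lambda\,\partial_iS_i(x)+\sqrt\mu\,\partial_iT_i(y)\right)\geq e^{nH(\lambda)/2}J_S(x)^\lambda J_T(y)^\mu.
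\]
Apply Lemma \ref{knothe}(i) to this map and $\varphi=F^r$, and average over $w$ with density $\gamma_r$. Since $dz\,dw=dx\,dy$,
\begin{equation}\label{eq:second}
I\geq e^{nH(\lambda)/2}\iint F(S+T)^rJ_S^\lambda J_T^\mu\,\gamma_r(w)\,dx\,dy.
\end{equation}

Now multiply the $r$-th power of \eqref{eq:first} by the $(1-r)$-th power of \eqref{eq:second}, and use H\"older's inequality. The powers of $F$ cancel, while $r+(1-r)\lambda=u$ and $r+(1-r)\mu=v$. Hence
\begin{align*}
I&\geq e^{n(1-r)H(\lambda)/2}\iint f(S)^rJ_S^u\;g(T)^rJ_T^v\;\gamma_r(w)^{1-r}\,dx\,dy\\
&\geq\left(e^{(1-r)H(\lambda)}\,\frac{u^uv^v}{r^{2r}}\right)^{n/2}
\left(\int f^r\right)^\lambda\left(\int g^r\right)^\mu
\iint e^{-\pi|z|^2-\pi|w|^2}\gamma_r(w)^{1-r}\,dz\,dw,
\end{align*}
where the second line uses Lemma \ref{average} and $|x|^2+|y|^2=|z|^2+|w|^2$. By \eqref{eq:gauss}, the last integrand equals $r^{nr/2}\gamma_1(z)\gamma_r(w)$, so its integral is $r^{nr/2}$. Raising both sides to the power $\frac2{n(1-r)}$ gives \eqref{eq:mult}.
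\end{proof}

It remains to estimate the constant in \eqref{eq:mult}.

\begin{proposition}\label{constant}
The number $\alpha$ in \eqref{eq:main} is positive, and
\[
H(\lambda)+\frac1{1-r}\log\frac{u^uv^v}{r^r}\geq\frac{H(\lambda)}\alpha.
\]
\end{proposition}

\begin{proof}
Let $\rho=\frac{1-r}{1+r}$ and write $\lambda=\frac{1+t}2$. Then $u=\frac{1+r}2(1+\rho t)$ and $v=\frac{1+r}2(1-\rho t)$, so by \eqref{eq:C},
\begin{align}
u\log u+v\log v&=(1+r)\left(\log\tfrac{1+r}2+C(\rho t)\log2\right),\label{eq:t}\\
r\log r&=(1+r)\left(\log\tfrac{1+r}2+C(\rho)\log2\right).\label{eq:one}
\end{align}
Here \eqref{eq:one} is the case $t=1$ of \eqref{eq:t}. It rearranges to $1/\alpha=1-C(\rho)/\rho$, which is positive because $C(\rho)\leq\rho^2<\rho$. Subtracting \eqref{eq:one} from \eqref{eq:t} and using Lemma \ref{cheb}, we find
\[
\frac1{1-r}\log\frac{u^uv^v}{r^r}
=\frac{C(\rho t)-C(\rho)}\rho\log2
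\geq-\frac{C(\rho)}\rho\,\big(1-C(t)\big)\log2
=\left(\frac1\alpha-1\right)H(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=N_r(X)^\alpha+N_r(Y)^\alpha$ and, as in \cite{Li,MM}, choose $\lambda=N_r(X)^\alpha/M\in(0,1)$. Theorem \ref{mult} and Proposition \ref{constant} give
\[
N_r(X+Y)^\alpha\geq e^{H(\lambda)}(\lambda M)^\lambda(\mu M)^\mu=M.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

The averaging of transport maps goes back to the proofs of Brunn--Minkowski type inequalities by Knothe \cite{Kno} and McCann \cite{McC}. It also underlies Rioul's proof \cite{Rio18} of the theorem of \cite{FMW}, and Lemma \ref{average} is a pointwise form of that theorem. Indeed, if we raise \eqref{eq:S} to the power $1/u$ and integrate, we get
\[
p^n\int f^p\geq\left(r^n\int f^r\right)^{\frac{1-p}{1-r}},\qquad p=\frac ru,
\]
which is the comparison used in \cite{MM}. Integrating at this stage discards the map $S$, and one then needs the reverse Young inequality, with a new transport onto $f^p/\int f^p$. Keeping $S$ is what removes the auxiliary orders from the proof.

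The argument also applies to $k$ independent log-concave summands. Take positive weights $\lambda_j$ with sum $1$, and put $u_j=r+(1-r)\lambda_j$. In the proof of Theorem \ref{mult}, complete $z=\sum_j\sqrt{\lambda_j}\,x^{(j)}$ to orthogonal coordinates $z,w^{(1)},\dots,w^{(k-1)}$ on $(\R^n)^k$, and replace $\gamma_r(w)$ by $\prod_j\gamma_r(w^{(j)})$. The Gaussian integral becomes $r^{nr(k-1)/2}$, and the outcome is
\[
N_r(X_1+\dots+X_k)\geq\Big(r^{-r(k-1)}\prod_{j=1}^ku_j^{u_j}\Big)^{\frac1{1-r}}\prod_{j=1}^k\left(\frac{N_r(X_j)}{\lambda_j}\right)^{\lambda_j}.
\]
For $\lambda_j$ proportional to $N_r(X_j)$, the last product equals $\sum_jN_r(X_j)$. By the convexity of $u\log u$, the factor in front is smallest when all $u_j$ equal $r+\frac{1-r}k$. Its value there is $r^{\frac1{1-r}}\left(1+\frac{1-r}{kr}\right)^{1+\frac{kr}{1-r}}$, so we recover \cite[Theorem 4]{MM} as well.

\appendix
\section{Proof of Lemma \ref{knothe}}

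(i) Fix $x_1,\dots,x_{n-1}$, substitute $s=S_n(x)$ in the integral over $x_n$, and enlarge the range of $s$ to $\R$. This reduces the claim to the same claim for the triangular map $(S_1,\dots,S_{n-1})$ and the function $\int_\R\varphi(\cdot,s)\,ds$ on $\R^{n-1}$. Induction completes the proof.

\medskip
\noindent(ii) Let $\Omega=\{f>0\}$. Let $\Omega_i$ be its projection onto the first $i$ coordinates, an open convex set, and let $f_i(y)=\int_{\R^{n-i}}f(y,y')\,dy'$, with $f_0=1$ and $f_n=f$. Then $f_i$ is positive on $\Omega_i$ and zero elsewhere. It is also continuous at each $y\in\Omega_i$, by dominated convergence. Indeed, $f$ decays exponentially and is continuous off $\partial\Omega$, and $\{y':(y,y')\in\partial\Omega\}$ is null, being the boundary of the convex set $\{y':(y,y')\in\Omega\}$.

Let $\Phi$ be the distribution function of one coordinate under $\gamma_t$. Suppose that $y=(K_1(x),\dots,K_{i-1}(x))$ has been defined and lies in $\Omega_{i-1}$, which is no condition when $i=1$. Define $K_i(x)$ by
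\[
\int_{-\infty}^{K_i(x)}f_i(y,s)\,ds=f_{i-1}(y)\,\Phi(x_i).
\]
The integrand is positive and continuous on an open interval, vanishes outside it, and has total integral $f_{i-1}(y)$. Hence $K_i(x)$ is uniquely determined, $(y,K_i(x))\in\Omega_i$, and $K_i$ is a $C^1$ function of $x_i$ with
\[
f_i(K_1,\dots,K_i)\,\partial_iK_i=f_{i-1}(K_1,\dots,K_{i-1})\,\Phi'(x_i)>0.
\]
Moreover $K_i$ is Borel, since $K_i(x)<c$ exactly when $f_{i-1}(y)\Phi(x_i)<\int_{-\infty}^cf_i(y,s)\,ds$. Thus $K$ is triangular, and multiplying the last display over $i=1,\dots,n$ gives $f(K)J_K=\gamma_t$. \qed

\begin{thebibliography}{99}
\small

\bibitem{Bar} F.~Barthe. Optimal Young's inequality and its converse: a simple proof. \emph{Geom. Funct. Anal.}, 8:234--242, 1998.

\bibitem{BC} S.~G. Bobkov and G.~P. Chistyakov. Entropy power inequality for the R\'enyi entropy. \emph{IEEE Trans. Inform. Theory}, 61:708--714, 2015.

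\bibitem{BM} S.~G. Bobkov and A.~Marsiglietti. Variants of the entropy power inequality. \emph{IEEE Trans. Inform. Theory}, 63:7747--7752, 2017.

\bibitem{Boc} L.~Boczkowski. Extended extremes of information combining. arXiv:1201.6046, 2012.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.}, 20:151--173, 1976.

\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas, and B.-H. Vritsiou. \emph{Geometry of Isotropic Convex Bodies}. American Mathematical Society, 2014.

\bibitem{DCT} A.~Dembo, T.~M. Cover, and J.~A. Thomas. Information theoretic inequalities. \emph{IEEE Trans. Inform. Theory}, 37:1501--1518, 1991.

\bibitem{EOS} U.~Erez, O.~Ordentlich, and S.~Shamai. Lower bounds on mutual information for linear codes transmitted over binary input channels, and for information combining. arXiv:2401.14710, 2024.

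\bibitem{FMW} M.~Fradelizi, M.~Madiman, and L.~Wang. Optimal concentration of information content for log-concave densities. In \emph{High Dimensional Probability VII}, pages 45--60. Birkh\"auser, 2016.

\bibitem{Kno} H.~Knothe. Contributions to the theory of convex bodies. \emph{Michigan Math. J.}, 4:39--52, 1957.

\bibitem{Li} J.~Li. R\'enyi entropy power inequality and a reverse. \emph{Studia Math.}, 242:303--319, 2018.

\bibitem{LMM} J.~Li, A.~Marsiglietti, and J.~Melbourne. Further investigations of R\'enyi entropy power inequalities and an entropic characterization of $s$-concave densities. arXiv:1901.10616, 2019.

\bibitem{MM} A.~Marsiglietti and J.~Melbourne. On the entropy power inequality for the R\'enyi entropy of order $[0,1]$. \emph{IEEE Trans. Inform. Theory}, 65:1387--1396, 2019. Numbering as in arXiv:1710.00800.

\bibitem{McC} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 128:153--179, 1997.

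\bibitem{RS} E.~Ram and I.~Sason. On R\'enyi entropy power inequalities. \emph{IEEE Trans. Inform. Theory}, 62:6800--6815, 2016.

\bibitem{Rio18} O.~Rioul. R\'enyi entropy power inequalities via normal transport and rotation. \emph{Entropy}, 20(9):641, 2018.

\bibitem{Rio19} O.~Rioul. R\'enyi entropy power and normal transport. arXiv:1902.06120, 2019.

\bibitem{Ros} M.~Rosenblatt. Remarks on a multivariate transformation. \emph{Ann. Math. Statist.}, 23:470--472, 1952.

\bibitem{WL} H.~Wu and Y.~Li. Dimension-uniform sharpness in R\'enyi entropy power inequalities. arXiv:2612.24538, 2026.

\bibitem{WZ} A.~D. Wyner and J.~Ziv. A theorem on the entropy of certain binary sequences and applications: Part I. \emph{IEEE Trans. Inform. Theory}, 19:769--772, 1973.

\end{thebibliography}

\end{document}
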